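# The number of standing wave pulses needed to design the momentum state of a condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many square standing wave pulses are needed to prepare an arbitrary symmetric momentum state of a non-interacting condensate at rest. At any fixed lattice depth $U_0$, the best fidelity attainable with $k$ pulses is, for large $k$, the weight of the target below the kinetic energy $kU_0$. In particular, $(1+o(1))\,4N^2E_R/U_0$ pulses prepare every superposition of the orders up to $\pm2N\hbar k_L$, and the constant cannot be lowered. If the depth and the durations are unrestricted, two pulses prepare every symmetric state to any accuracy, while one pulse does not.

## I. Introduction

The sensitivity of an atom interferometer grows with the momentum separation of its arms, and a pulsed standing wave is one of the simplest ways to create that separation [1]. Wu *et al.* showed that two square pulses make an efficient symmetric beam splitter [2], and Edwards *et al.* optimized trains of Raman–Nath pulses for more general distributions [3]. Xiong *et al.* used the band structure of the lattice to remove the Raman–Nath restriction [4]. They designed and observed two-pulse sequences for $\pm2\hbar k_L$, $\pm4\hbar k_L$ and $\pm6\hbar k_L$, and suggested that many more targets should be accessible.

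Numerical design has since reached $\pm8\hbar k_L$ with simple pulse shapes [5], $\pm40\hbar k_L$ with a shaped intensity [6], and general superpositions with a shaken lattice [7]. These searches treat one target at a time. Control theory shows that the model is approximately controllable, even with on/off controls [8–10]. Boussaïd, Caponigro and Chambrion proved by an energy estimate that reaching the $N$th level of this model requires of order $N^2$ switchings [11]. The general upper bound quoted in [9] is of order $1/\varepsilon$ for a fixed target and error $\varepsilon$, with no stated dependence on the target. We know of no construction that meets the lower bound.

In this paper we show that the energy estimate is the only asymptotic restriction. Almost every pulse can be made to deliver its full depth as kinetic energy, and all the amplitudes and phases of the target can be set with a vanishing fraction of the pulses. We also show that, without a limit on the depth, the two-pulse scheme of [4] already reaches every symmetric state.

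Section II gives the model and the results. Section III analyzes one pulse and trains of pulses, and proves the impossibility statements. Section IV designs the sequences. Section V discusses their scope.

## II. Theoretical model

As in [4], a non-interacting condensate of zero momentum is exposed to square pulses of the potential $U_0\cos^2(k_Lx)$. Put $\theta=2k_Lx$ and $p=-i\partial_\theta$. We measure energy in units of $4E_R$, where $E_R$ is the recoil energy, and time in units of $\hbar/4E_R$. Up to a constant, the Hamiltonian during a pulse is

$$H=p^2+u\cos\theta,\qquad u=U_0/8E_R ,$$

and between pulses it is $p^2$. The depth $U_0$ equals $2u$ in these units. The Talbot time is $2\pi$, since $e^{-2\pi ip^2}=1$.

The wave function remains even and $2\pi$-periodic, and we call such states symmetric. With the measure $d\theta/2\pi$, an orthonormal basis is $|0\rangle=1$ and $|m\rangle=\sqrt2\cos m\theta$ for $m\ge1$. Thus $|m\rangle$ is the state $|\pm2m\hbar k_L\rangle$, with energy $m^2$. We call $m$ a site and $(m,m+1)$ a bond, and write

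$$X[J]=\sum_{m\ge0}\big(J_m|m+1\rangle\langle m|+\text{h.c.}\big).$$

Then $\cos\theta=X[\gamma/2]$, with $\gamma_0=\sqrt2$ and $\gamma_m=1$ otherwise.

A sequence consists of pulses of depth $U_0$, each followed by a free interval, with arbitrary durations. For a normalized symmetric target $\psi$, let $F_k(\psi)$ be the supremum of the fidelity $|\langle\psi|\Psi\rangle|^2$ over the states $\Psi$ obtained from $|0\rangle$ with at most $k$ pulses. Let

$$W_\psi(E)=\sum_{m^2\le E}|\langle m|\psi\rangle|^2 .$$

**Theorem 1.** Fix $u>0$ and $0<\delta<1$. There are numbers $\eta_k\to0$, independent of the target, such that for every $\psi$

$$W_\psi\big((1-\delta)2uk\big)-\eta_k\;\le\;F_k(\psi)\;\le\;W_\psi\big((1+\delta)2uk\big)+\eta_k .$$

The lower bound comes from the following quantitative statement.

**Theorem 2.** There is an absolute constant $C$ such that, for all $u>0$ and $N\ge1$, every target supported on $m\le N$ can be prepared with

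$$k\le\frac{N^2}{2u}\big(1+CN^{-1/7}\big)$$

pulses and fidelity at least $1-C(1+u)N^{-1/7}$. Each pulse lasts $O(N^{-5/7})$, and each interval is shorter than the Talbot time. Conversely, preparing $|N\rangle$ with fidelity $F$ requires $k\ge FN^2/2u$.

**Theorem 3.** There is a countable set $\mathcal E$ of depths with the following property. For every target $\psi$, every $\varepsilon>0$ and all sufficiently large $u\notin\mathcal E$, there are $\tau_1,\tau_f,\tau_2>0$ with

$$\big|\langle\psi|e^{-i\tau_2H}e^{-i\tau_fp^2}e^{-i\tau_1H}|0\rangle\big|^2>1-\varepsilon .$$

With one pulse, the fidelity of $|1\rangle$ stays below a constant smaller than one, for all depths and durations.

## III. Effects of standing wave pulse sequences

### A. One pulse

On smooth functions, $H/u$ converges to $\cos\theta$ as $u\to\infty$. By strong resolvent convergence ([12], Theorems VIII.25 and VIII.20),

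$$f(H/u)\to f(\cos\theta)\quad\text{strongly, for bounded continuous }f. \tag{1}$$

Since $|1\rangle=\sqrt2\,H|0\rangle/u$, we have

$$|\langle1|e^{-i\tau H}|0\rangle|\le\kappa(u):=\sqrt2\,\langle0|\,|H/u|\,|0\rangle .$$

The spectral distribution of $H/u$ in $|0\rangle$ has second moment $1/2$. Hence $\kappa(u)<1$ by the Cauchy–Schwarz inequality, because $|0\rangle$ is not an eigenvector of $H^2$.

This distribution depends weakly continuously on $u$, and its second moment is fixed. So $\kappa$ is continuous, and (1) gives $\kappa\to2\sqrt2/\pi<1$ as $u\to\infty$. As $u\to0$, the identity $\langle0|H|0\rangle=0$ gives $\langle0|\,|H|\,|0\rangle\le2|E_0|=O(u^2)$, where $E_0$ is the ground energy of $H$. Thus $\kappa\to0$.

It follows that $\sup_u\kappa(u)<1$. A free interval changes no population, so the last claim of Theorem 3 is proved.

### B. The energy delivered by $k$ pulses

A pulse conserves $\langle H\rangle$, and $|\langle H\rangle-\langle p^2\rangle|\le u$. After $k$ pulses, therefore, $\langle p^2\rangle\le2uk$. This is the estimate of [11], in the form of a mean energy, and it proves the converse in Theorem 2.

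Theorem 1 requires control of the tail as well. Fix an integer $r\ge2$. For a smooth normalized state put $Y=\|p^{2r}\Psi\|^{1/r}$. Hölder's inequality gives $\|p^j\Psi\|\le Y^{j/2}$ for $j\le2r$. Moreover,

$$H^r=p^{2r}+ru\cos\theta\,p^{2r-2}+Q,$$

where $Q$ is a differential operator of order at most $2r-3$ with bounded coefficients. Hence

$$\big|\,\|H^r\Psi\|-Y^r\big|\le ruY^{r-1}+c\,(1+Y)^{r-3/2}.$$

Taking $r$th roots,

$$\big|\,\|H^r\Psi\|^{1/r}-Y\big|\le u+c'(1+Y)^{-1/2},$$

with $c,c'$ depending only on $r$ and $u$.

A pulse conserves $\|H^r\Psi\|$, so it increases $Y$ by at most $2u+2c'(1+Y)^{-1/2}$. An interval conserves $Y$. Therefore $Y\le2uk+o(k)$, uniformly over sequences.

By Markov's inequality, the population above the energy $(1+\delta)2uk$ is at most $(1+\delta)^{-2r}+o(1)$. As $r$ is arbitrary, it tends to zero uniformly. If $\Pi$ projects below this energy, then

$$|\langle\psi|\Psi\rangle|\le\|\Pi\psi\|+\|(1-\Pi)\Psi\| .$$

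This proves the upper bound in Theorem 1.

### C. Trains of short pulses

We now use the interaction picture with respect to $p^2$. It agrees with the Schrödinger picture at multiples of $2\pi$, and our trains will end at such a time. The coupling is

$$A(t)=u\,e^{itp^2}\cos\theta\,e^{-itp^2}=u\,X\big[\tfrac12\gamma_me^{i\omega_mt}\big],\qquad\omega_m=2m+1 .$$

Let $\mathcal U(t,\tau)$ be the propagator of a pulse of duration $\tau$ centered at $t$. The integral of $A$ over this pulse is

$$K(t,\tau)=X[h_me^{i\omega_mt}],\qquad h_m=u\gamma_m\frac{\sin(\omega_m\tau/2)}{\omega_m}. \tag{2}$$

Note that $\|K\|\le u\tau$ and $K(t+\pi,\tau)=-K(t,\tau)$. Only $t$ modulo $2\pi$ matters. We may therefore choose it freely for each pulse, using intervals shorter than $2\pi$.

We need two estimates:

$$\|\mathcal U-1+iK\|\le\tfrac12(u\tau)^2,\qquad\|\mathcal U-e^{-iK}\|\le\tfrac16u^2\tau^3 . \tag{3}$$

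The first is the remainder of the Dyson series. For the second, write $A(t)=\frac u2(w_t+w_t^\dagger)$ with $w_t=e^{i\theta}e^{it(2p+1)}$. The relation $w_tw_{t'}=e^{2i(t-t')}w_{t'}w_t$ gives $\|[A(t),A(t')]\|\le2u^2|t-t'|$. If $\Omega(t)=\int_{t_0}^tA$, then $e^{-i\Omega(t)}$ is generated by $\int_0^1e^{-i\mu\Omega}Ae^{i\mu\Omega}d\mu$. This differs from $A(t)$ by at most $\frac12\|[\Omega,A]\|\le\frac12u^2(t-t_0)^2$. Integration over the pulse gives the second estimate.

The next lemma produces any pattern of couplings. It combines the frequency addressing of momentum bonds [13] with Campbell's randomized product formula [14]. Its cost is governed by the $\ell^2$ norm of the couplings, so driving many bonds at once is much cheaper than driving them in turn.

**Lemma 1.** Let $J\ne0$ be supported on $m<N$, and let $n=\lceil3N\|J\|_2/u\rceil$. There is a random train of at most $n$ pulses of duration $\pi/2N$ whose propagator satisfies

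$$\big\|\mathbb E\,\mathcal U-e^{-iX[J]}\big\|\le3nu^2/N^2 .$$

*Proof.* For $\tau=\pi/2N$ and $m<N$, Eq. (2) gives $h_m\ge u/2N$. Define

$$f(t)=2\,\mathrm{Re}\sum_{m<N}\frac{J_m}{h_m}e^{-i\omega_mt}.$$

By orthogonality, $\frac1{2\pi}\int_0^{2\pi}fK\,dt=X[J]$ on all bonds. Both $f$ and $K$ change sign under $t\to t+\pi$. With $f_+=\max(f,0)$ we therefore have

$$X[J]=\frac1\pi\int_0^{2\pi}f_+K\,dt .$$

Parseval's identity gives

$$\frac1\pi\int_0^{2\pi}f_+\,dt=\frac1{2\pi}\int_0^{2\pi}|f|\,dt\le\sqrt2\,\|J/h\|_2\le n .$$

Make $n$ independent trials. In each, apply a pulse centered at $t$ with probability density $f_+(t)/\pi n$, and apply none with the remaining probability. The mean of $K$ in one trial is $X[J]/n$, whose norm is at most $u\tau$.

By (3), the mean propagator of a trial lies within $(u\tau)^2/2$ of $1-iX[J]/n$. So does $e^{-iX[J]/n}$. Both are contractions, so their $n$th powers differ by at most $n(u\tau)^2\le3nu^2/N^2$. ∎

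## IV. Design of the momentum states

### A. Sequences at a fixed depth

We prove Theorem 2. Its bound is vacuous, for suitable $C$, unless $N$ is large and $u\le N^{1/7}$, so we assume both. All implied constants below are absolute. Set

$$w=\lceil N^{3/7}\rceil,\qquad\ell=\lceil N^{4/7}\rceil,\qquad L=\lceil N^{5/7}\rceil .$$

Following Law and Eberly [15], we work backwards. We first take $\psi$ close to $|0\rangle$ with two kinds of ideal operations, and then realize their inverses by pulses.

* A *layer* is $e^{-iX[J]}$, with $J$ supported on disjoint bonds below $N$ and $|J_m|\le\pi/2$. A layer with one bond is a *rotation*.
* A *run* is $e^{\mp inK(0,\tau)}$. It corresponds to $n$ equal pulses, centered at $0$ or at $\pi$ modulo $2\pi$.

A rotation can empty either site of its bond. Hence $d-1$ rotations gather any vector on $d$ consecutive sites into any chosen one of them. Twice as many map it, up to a phase, to any other vector of the same norm on those sites.

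Runs at the Talbot resonance transfer momentum efficiently [16], but they act on all sites. The next lemma moves the highest occupied site at the maximal rate and restores the rest by an echo. As in state transfer along spin chains [17], it uses a packet at the maximal group velocity.

**Lemma 2.** Let $L\le m\le N$, let $\phi$ be supported on sites at most $m-20\ell$, and let $|\alpha|,\|\phi\|\le2$. With $O(w)$ rotations and two runs, one can map $\alpha|m\rangle+\phi$ to

$$\alpha'|m'\rangle+\phi+O(\ell w^{-3}),\qquad m-m'=2\ell+O(w).$$

The two runs together contain $(m^2-m'^2)(1+O(N^{-1/7}))/2u$ pulses of duration $\pi/2m$.

*Proof.* Put $\tau=\pi/2m$, $K=K(0,\tau)$ and $n=\lceil m\ell/u\rceil$. For $j\ge1$, Eq. (2) reads

$$h_j=\tfrac12v(j+\tfrac12),\qquad v(y)=\frac uy\sin\frac{\pi y}{2m}.$$

On $|y-m|\le3\ell$ we have $v=(u/m)(1+O(\ell/m))$ and $v^{(i)}=O(u/m^{i+1})$ for $i\le3$.

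Fix a smooth real function $G\not\equiv0$ supported in $[0,1]$. For $0\le s\le2n$ define

$$g(s,y)=\frac{c}{\sqrt{v(y)}}\,G\!\left(\frac{\xi(y)-s}{wm/u}\right),\qquad\xi(y)=\int_y^m\frac{dy'}{v(y')},$$

on this range of $y$, and $g=0$ outside it. Choose $c$ so that $\sum_jg(0,j)^2=1$. Direct differentiation gives

$$\partial_sg=v\,\partial_yg+\tfrac12v'g,\qquad\partial_y^ig=O(w^{-i-1/2})\quad(i\le3).$$

Since $\ell^2/m=O(w)$, the support of $g(s,\cdot)$ lies within $O(w)$ of $m-su/m$. It is also contained in $[m-3\ell,m]$.

Let $\chi_\pm(s)=\sum_j(\pm i)^jg(s,j)|j\rangle$. Then

$$\langle j|K\chi_\pm\rangle=(\pm i)^{j+1}\big[h_jg(s,j+1)-h_{j-1}g(s,j-1)\big].$$

The bracket equals $D(1)-D(-1)$, where $D(a)=\frac12v(j+a/2)g(s,j+a)$. By Taylor's theorem it is

$$2D'(0)+O(\sup|D'''|)=\partial_sg+O\big((u/m)w^{-7/2}\big).$$

Only $O(w)$ sites contribute, so $\|K\chi_\pm\mp i\partial_s\chi_\pm\|=O((u/m)w^{-3})$. Duhamel's formula now gives

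$$e^{-inK}\chi_+(0)=\chi_+(n)+O(\ell w^{-3}),\qquad e^{inK}\chi_-(n)=\chi_-(2n)+O(\ell w^{-3}). \tag{4}$$

Apply the following operations, ignoring phases of $\alpha$:

1. rotations taking $|m\rangle$ to $\chi_+(0)$;
2. the run $e^{-inK}$;
3. rotations taking $\chi_+(n)$ to $\chi_-(n)$, which has the same norm;
4. the run $e^{inK}$;
5. rotations gathering $\chi_-(2n)$ into a site $m'$ of its support.

By (4), they move $\alpha|m\rangle$ as claimed.

The rotations act only on sites at least $m-3\ell$, so operations 1 and 5 leave $\phi$ unchanged. The operator $K$ couples only neighbors, and $n\|K\|\le2\ell$. The part of $e^{-inK}\phi$ on those sites therefore has norm at most

$$2\sum_{i\ge17\ell}\frac{(2\ell)^i}{i!}\le2\left(\frac{2e}{17}\right)^{17\ell}.$$

Operation 3 changes $e^{-inK}\phi$ by at most twice this amount, and operation 4 undoes operation 2. Thus $\phi$ is restored within the stated error.

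Finally, $m^2-m'^2=4m\ell\,(1+O(w/\ell+\ell/m))$. Both ratios are $O(N^{-1/7})$, which gives the stated value of $2n$. ∎

*The ideal sequence.* Divide the sites $0,\dots,N$ into $B=O(N^{2/7})$ consecutive blocks of length $L$, the last possibly shorter. Gather all blocks into their lowest sites simultaneously. This takes $L-1$ layers, each with $\|J\|_2\le\frac\pi2\sqrt B$. The state is now supported on the block sites $0,L,2L,\dots$

Next move the highest of these sites downwards. While the next block site is at least $20\ell$ below it, apply Lemma 2. Otherwise merge the two with fewer than $20\ell$ rotations. When only the sites $L$ and $0$ remain, merge them into $0$ with $L$ rotations.

Lemma 2 is used at most $N/\ell$ times. We set its error vector aside each time, and unitarity keeps the norm of that vector unchanged. The total error is $O(N/w^3)=O(N^{-2/7})$, which also ensures the norm hypotheses of the lemma. The product $V$ of all the ideal operations thus satisfies

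$$|\langle0|V|\psi\rangle|\ge1-O(N^{-2/7}). \tag{5}$$

*Realization by pulses.* The inverse of a layer is a layer, and the inverse of a run is a run. To realize $V^{-1}$, apply the pulses of each run directly, and use Lemma 1 independently for each layer.

The intervals $[m',m]$ in the applications of Lemma 2 do not overlap. The runs therefore contain at most

$$\frac{N^2}{2u}\big(1+O(N^{-1/7})\big)$$

pulses in total. Each lasts at most $\pi/2L$. By the second estimate in (3), their total error is $O(N^2u^{-1}\cdot u^2L^{-3})=O(uN^{-1/7})$.

The number of rotations is $O(Nw/\ell+B\ell+L)=O(N^{6/7})$, and each needs $O(N/u)$ trials in Lemma 1. The initial layers need $O(LN\sqrt B/u)$ trials. Altogether there are $O(N^{13/7}/u)$ trials, which is a fraction $O(N^{-1/7})$ of $N^2/2u$. Their total error in Lemma 1 is $O(uN^{-1/7})$.

By independence, the mean of the full propagator $\mathcal U$ is the product of the means of its factors. These are contractions, so the errors add:

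$$\|\mathbb E\,\mathcal U-V^{-1}\|=O(uN^{-1/7}).$$

Together with (5), this gives

$$\mathbb E\big[1-|\langle\psi|\mathcal U|0\rangle|\big]=O\big((1+u)N^{-1/7}\big).$$

By Markov's inequality, a single draw of the pulse times has the fidelity claimed in Theorem 2 with probability at least $1/2$. Every draw obeys the bound on $k$. This proves Theorem 2. ∎

For the lower bound in Theorem 1, take $N=\lfloor\sqrt{(1-\delta)2uk}\rfloor$, and let $\Pi$ project on $m\le N$. We may assume $\Pi\psi\neq0$. For large $k$, Theorem 2 prepares $\Pi\psi/\|\Pi\psi\|$ with at most $k$ pulses, up to a phase and an error that is uniformly $o(1)$. The overlap with $\psi$ is then at least $\|\Pi\psi\|-o(1)$. This completes the proof of Theorem 1. ∎

### B. Two pulses in a deep lattice

A long pulse can adjust the phases of the Bloch states separately if their energies are rationally independent. This use of independence is standard in quantum control [18], but here the independence has to be proved.

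In the symmetric sector, $H$ is a Neumann problem on $[0,\pi]$. Its eigenvalues $E_n(u)$ are therefore simple and real analytic in $u$, with $E_n(0)=n^2$.

**Lemma 3.** Outside a countable set $\mathcal E$ of depths, $E_0(u),E_1(u),\dots$ are linearly independent over the rationals.

*Proof.* There are countably many integer relations, and a nonzero analytic function has countably many zeros. It suffices to show that $\sum_{n\le M}z_nE_n\not\equiv0$ for integers $z_n$ with $z_M\ne0$.

Choose a prime $P>\max(2,2M,|z_M|)$, and put $R=P-M$ and $\lambda=u/2$. Call a rational number $P$-integral if its reduced denominator is not divisible by $P$. For $n\le M$, let $\tilde E_n$ be the eigenvalue branch starting at $n^2$ of $H$ truncated to the sites $0,\dots,R-1$.

The truncated characteristic polynomial lies in $\mathbb Z[\lambda,E]$. Its $E$-derivative at $(\lambda,E)=(0,n^2)$ is $\prod_{j<R,\,j\ne n}(n^2-j^2)$. This is not divisible by $P$, because $0<|n-j|\le n+j<P$. Solving order by order in $\lambda$ requires division only by this number. Hence all Taylor coefficients of $\tilde E_n$ are $P$-integral.

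Let $c$ and $\tilde c$ be the full and truncated real eigenvectors, normalized by $c_n=\tilde c_n=1$. For $j\ge n$, the three-term recurrence gives

$$c_j=\lambda^{j-n}\prod_{i=n+1}^{j}\frac{\gamma_{i-1}}{n^2-i^2}\,\big(1+O(\lambda)\big),$$

and the same formula holds for $\tilde c_j$ when $j<R$. Pair the identity $H\tilde c=\tilde E_n\tilde c+\lambda\gamma_{R-1}\tilde c_{R-1}|R\rangle$ with $c$. Since $\langle c|\tilde c\rangle=1+O(\lambda)$, we obtain

$$E_n-\tilde E_n=\frac{\gamma_n^2\,\lambda^{2(R-n)}}{(n^2-R^2)\prod_{j=n+1}^{R-1}(n^2-j^2)^2}\,\big(1+O(\lambda)\big).$$

Consider the coefficient of $\lambda^{2(R-M)}$ in $E_n$. For $n<M$ it agrees with that of $\tilde E_n$, so it is $P$-integral. For $n=M$ it is not, because $P$ divides $M^2-R^2$ and $\gamma_M^2\in\{1,2\}$. As $P$ does not divide $z_M$, this coefficient in $\sum z_nE_n$ is not $P$-integral. In particular it is nonzero. ∎

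For $u\notin\mathcal E$, Kronecker's theorem shows that the pulses $e^{-i\tau H}$, $\tau>0$, approximate any prescribed phases on any finite set of Bloch states. They thus approximate $e^{i\varphi(H/u)}$ strongly, for every real continuous $\varphi$. Every continuous even periodic function is a continuous function of $\cos\theta$. By (1), a single sufficiently deep pulse can therefore imprint any such function as a phase on a given state, to any accuracy.

It remains to reach $\psi$ with two phase imprints and one interval. We use the transport principle of two-element beam shapers [19], which also underlies recent results on small-time controllability [20,21].

Smooth even functions without zeros are dense. Indeed, the range of a smooth function has zero area in $\mathbb C$, so its zeros can be removed by adding a small constant. We may thus take $\psi=\sqrt\rho\,e^{i\beta}$, with $\rho>0$ and $\beta$ smooth, even and periodic.

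Define $\Phi$ by $\Phi^{-1}(\theta)=\int_0^\theta\rho$. Then $d(y)=\Phi(y)-y$ is odd and periodic, and $\theta=y+s\,d(y)$ is a diffeomorphism of the circle for $0\le s\le1$. In terms of this change of variable, set

$$S(s,\theta)=\frac12\int_0^yd(y')\,dy'+\frac s4\,d(y)^2,\qquad a(s,\theta)=\big(1+s\,d'(y)\big)^{-1/2}.$$

Both functions are smooth, even and periodic in $\theta$. Differentiation gives $S_\theta=d(y)/2$ and

$$S_s+S_\theta^2=0,\qquad a_s+2S_\theta a_\theta+S_{\theta\theta}a=0 .$$

Also $a(0,\cdot)=1$ and $a(1,\cdot)=\sqrt\rho$.

Consequently, $\chi=a\,e^{iS/\tau_f}$, evaluated at $s=t/\tau_f$, satisfies $(i\partial_t-p^2)\chi=a_{\theta\theta}\,e^{iS/\tau_f}$. Duhamel's formula yields

$$\Big\|e^{i[\beta-S(1,\cdot)/\tau_f]}\;e^{-i\tau_fp^2}\;e^{iS(0,\cdot)/\tau_f}|0\rangle-\psi\Big\|\le\tau_f\max_{0\le s\le1}\|a_{\theta\theta}\| .$$

First choose $\tau_f$ so that the right side is small. This fixes the two phase imprints. Then, for every sufficiently large $u\notin\mathcal E$, choose $\tau_1$ and $\tau_2$ to approximate them on the states on which they act. This proves Theorem 3. ∎

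## V. Discussion and Conclusion

Theorem 1 reduces the pulse count at a fixed depth to one property of the target, its distribution of kinetic energy. An arbitrary superposition of $N+1$ orders costs asymptotically no more than the beam splitter $|\pm2N\hbar k_L\rangle$. The converse in Theorem 2 holds at every size. At the depth $120E_R$ available in [4], for example, reaching $\pm100\hbar k_L$ with fidelity $F$ requires more than $83F$ pulses.

Theorem 3 describes the opposite limit. It shows that the imperfect contrast of the two-pulse designs in [4] is not inherent in the use of two pulses. It is consistent with Theorem 2, because the depth grows with the target and the accuracy.

The results concern the ideal model, with no interactions, no momentum width and exact timing. We have not shown that these sequences tolerate the momentum dispersion observed in [4], and their use of Talbot revivals and long pulses makes them sensitive to it. The exponent $1/7$ is not optimized, so Theorem 2 gives no useful fidelity guarantee for small $N$. Theorem 3 gives no upper bound on the required depth or pulse durations. We also make no claim that the total duration of the sequences is optimal.

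In conclusion, at a given depth $U_0$, preparing all symmetric states of kinetic energy at most $E$ takes asymptotically $E/U_0$ square pulses, and an explicit randomized design attains this number. With unrestricted depth and durations, the minimal number is exactly two.
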